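\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,text={15cm,23cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CIC}{\mathrm{CIC}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Repl}{\mathrm{Repl}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\tsup}{\mathsf{sup}}
\newcommand{\la}{\mathsf{a}}
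\newcommand{\lb}{\mathsf{b}}
\newcommand{\guard}[2]{[#1\mid #2]}

\begin{document}

\title{\bfseries CIC + EM $\nvdash$ Replacement:\\[0.3ex]
\normalfont\large the exact set theory of sets as trees without unique choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carneiro has proved the consistency of $\ZF$ in the type theory of Lean
from excluded middle alone. His proof is a dichotomy, and it leaves open
whether the sets-as-trees themselves satisfy Replacement. We show that
this is independent, and that its failure is a large cardinal axiom. The
failure is equiconsistent with $\ZFC$ with $\omega+n$ inaccessible
cardinals for every $n$, so it is stronger than the whole type theory
with choice. We then determine what is provable instead. Given a form of
choice that stays inside $\Prop$, the height of each universe is
inaccessible or a limit of inaccessibles, and the provable statements
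about sets are exactly the consequences of this fact. We also identify
the functional relations that recursion on accessibility turns into
functions: it does so for all those that preserve the Grothendieck
universes above a parameter, and consistently for no others. The main
tool is a model in which a universe of types is a directed union of
Grothendieck universes. Functions must eventually preserve these, while
propositions are unrestricted. The strength of the type theory without
excluded middle is not settled here.
\end{abstract}

\section{Introduction}

\paragraph{The question.}
Let $\CIC$ be the type theory underlying Lean. It has an impredicative
universe $\Prop$, a hierarchy $\Type_0:\Type_1:\cdots$, inductive types,
and recursion on accessibility proofs into all universes. Each $\Type_i$
gives a type $\V^i$ of sets in the style of Aczel \cite{aczel78}, the
well-founded trees whose branching types lie in $\Type_i$. It satisfies
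Zermelo set theory. Write $\Repl_i$ for the statement that every
functional relation on a set of $\V^i$ has an image in $\V^i$.

An operator of choice or description proves $\Repl_i$ at once, and the
standard interpretations of $\ZF$ in type theory rest on axioms of this
kind \cite{werner97,barras10,carneiro19,kirstsmolka19}. Carneiro
\cite{carneiro26} found a way around them. Recursion on accessibility,
over a carrier as large as $\V^0$, can compute an ordinal for which only
a description is given. From excluded middle ($\EM$) he deduces that
either $\Repl_0$ holds or some level of $\V^0$ is a model of $\ZF$. He
leaves open whether $\Repl_0$ is provable outright, and he expects that
the height of $\V^0$ can be proved to be a regular cardinal of $\V^1$
\cite[Section~9]{carneiro26}. Both are cases of a more general question.
Which set theory do the trees satisfy, when logic is classical but
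descriptions are not functions?

\paragraph{Relations and functions.}
With a description operator the answer is Zermelo's \cite{zermelo30}: a
model of second-order $\ZF$ is a level $V_\kappa$ with $\kappa$
inaccessible. Kirst and Smolka \cite{kirstsmolka19} develop this
classification in type theory. The usual set-theoretic models
\cite{werner97,leewerner11,carneiro19} accordingly spend one inaccessible
on each universe, and they satisfy $\Repl_i$.

To separate relations from functions is not enough to refute $\Repl_i$,
which asks only that the image exist. Section~\ref{sec:discussion} has a
model in which a functional relation is not given by any function and
$\Repl_0$ still holds. What is needed is a model in which a universe has
singular height. Carneiro's theorem shows that this cannot be cheap.

\paragraph{The result.}
The ordinals of $\V^i$ form an ordinal $\lambda_i$ of every later
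$\V^m$, which we call the \emph{height} of $\V^i$. Let $\Ext$ stand for
propositional extensionality, function extensionality and quotient
types. Let $\PC$, \emph{propositional choice}, say that every type has a
\emph{relation} that selects an element from each inhabited predicate
(Section~\ref{sec:sets}). It provides no function.

\begin{theorem}\label{thm:indep}
The following theories are equiconsistent.
\begin{enumerate}
\item $\CIC+\EM+\neg\Repl_0$.
\item $\ZFC$ together with the axioms ``there are at least $\omega+n$
inaccessible cardinals'', for $n\in\N$.
\end{enumerate}
If they are consistent, the first stays consistent on adding $\Ext$,
$\PC$, a choice operator for all types in $\Type_0$, and the statement
that a function on $\omega$, first-order definable over $\V^0$ without
parameters, is cofinal in $\lambda_0$.
\end{theorem}

So $\Repl_0$ is independent, and $\lambda_0$ need not be regular. The
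large cardinals are unavoidable. The proof shows that
$\CIC+\EM+\neg\Repl_0$ has a transitive model of $\ZFC$ with infinitely
many inaccessibles, and such a model satisfies the consistency of $\CIC$
with choice \cite{werner97,leewerner11}. The next theorem says that
singular limits of inaccessibles are the only new possibility.

\begin{theorem}\label{thm:exact}
$\CIC+\EM+\PC$ proves that each $\lambda_i$ is inaccessible or a limit of
inaccessibles. Moreover, for every first-order formula
$\sigma(x_0,\dots,x_{n-1})$ of set theory, the following are equivalent.
\begin{enumerate}
\item $\CIC+\EM+\PC$ proves that $\sigma(\lambda_0,\dots,\lambda_{n-1})$
holds in $\V^n$.
\item For some $m\ge n$, $\ZFC$ proves: if $\mu_0<\dots<\mu_m$ are each
inaccessible or a limit of inaccessibles, then
$\sigma(\mu_0,\dots,\mu_{n-1})$ holds in $V_{\mu_n}$.
\end{enumerate}
The same is true with $\Ext$ added to the type theory.
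\end{theorem}

This covers higher-order statements about $\V^i$, since they are
first-order statements about $\V^{i+1}$. In particular $\V^0$ satisfies
second-order Replacement or Grothendieck's axiom of universes, and
neither disjunct is provable.

Finally we locate the limit of the recursion itself. Call a total
functional relation on $\V^0$ \emph{tame} if there is a set $s$ with the
following property: whenever $\kappa$ is inaccessible and
$x,s\in V_\kappa$, the value at $x$ is in $V_\kappa$.

\begin{theorem}\label{thm:tame}
$\CIC+\EM+\PC$ proves that every tame relation is given by a function
$\V^0\to\V^0$. If the theories of Theorem~\ref{thm:indep} are consistent,
then it is consistent with $\CIC+\EM+\PC+\Ext$ that $\lambda_0$ is a
limit of inaccessibles and that no other total functional relation is
given by a function.
\end{theorem}

\paragraph{The mechanism.}
The positive halves use Carneiro's recursion, restarted from an arbitrary
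ordinal $\delta$. It then computes every described ordinal up to the next
one that has no specified cofinal map from below
(Lemma~\ref{lem:mat}). Hence Replacement can fail only if such ordinals
are unbounded.

For the negative halves, let $\lambda$ be a limit of inaccessibles. We
interpret $\Type_0$ by $V_\lambda$, and admit a function only if it
preserves $V_\kappa$ for all sufficiently large inaccessibles
$\kappa<\lambda$. A small type lies inside one $V_\kappa$, so a family
indexed by it is bounded, and $\Type_0$ is closed under products and
sums. Predicates are arbitrary. A recursion may therefore run through a
tree of any height and shape. But if its step preserves $V_\kappa$, then
so does its result, by induction on the tree. The relation that sends $j$
to the $j$-th inaccessible is available as a predicate, and no recursion
can follow it.

The model is of the same family as the $\omega$-set models of the
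extended calculus of constructions \cite{luo94}, with bounds in the place
of realizers. Its propositions are those of the proof-irrelevant models
\cite{werner97,leewerner11}.

\paragraph{What is not proved.}
The main problem left by \cite{carneiro26} is whether $\CIC$ with no
axioms proves the consistency of $\ZF$. We do not solve it, nor the
related problem of the strength of intuitionistic $\ZF$ with Replacement
\cite{rathjen05}. Our lower bounds all use excluded middle. The proofs
below have not been formalized.

\section{Sets as trees and their heights}\label{sec:sets}

\paragraph{The type theory.}
We take $\CIC$ to have a proof-irrelevant impredicative $\Prop$, the
universes $\Type_i$ with lifting maps, dependent products and sums,
finite sums, natural numbers, lists and $W$-types. Falsity, equality and
accessibility are propositions that eliminate into every universe. For
the reduction of Lean's inductive types to such a core, see
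\cite{carneiro19}. Judgmental equality is typed and universes have
decoding operations. A model is therefore a category with families that
carries these structures \cite{hofmann97}.

The axiom $\PC$ says that for every type $A$ there exists
$\varepsilon:(A\to\Prop)\to A\to\Prop$ such that
\[
\varepsilon\,P\,a\to P\,a,\qquad
(\exists a.\,P\,a)\to\exists a.\,\varepsilon\,P\,a,\qquad
(\forall c.\,P\,c\leftrightarrow Q\,c)\to
\varepsilon\,P\,a\to\varepsilon\,Q\,b\to a=b .
\]
A \emph{choice operator} on $\Type_i$, by contrast, is a term that
returns an element of $A$, given $A:\Type_i$ and a proof that $A$ is
inhabited.

\paragraph{Sets.}
The type $\V^i:\Type_{i+1}$ has one constructor $\tsup\,A\,f$, where
$A:\Type_i$ and $f:A\to\V^i$. We write $\V$ and $\Repl$ when $i$ is
fixed. Equality of sets is bisimilarity $\approx$. Predicates on sets are
understood to respect it, and ``functional'' and ``unique'' are meant up
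to $\approx$. We use the following facts from
\cite[Section~2]{carneiro26}.
\begin{itemize}
\item Induction on $\in$ holds for all predicates.
\item There are terms for $\omega$, pairs, power sets, unions of families
with index type in $\Type_i$, and Separation $\{z\in x\mid P\,z\}$ by any
predicate. There are also terms for $\rk x$ and for the levels
$V_\alpha$.
\item For a proposition $P$ and $t:P\to\V$, the \emph{guard}
$\guard{t}{P}$ is the union of the family $t$. It is the value of $t$ if
$P$ holds, and is empty otherwise.
\item With $\EM$ the ordinals are well-ordered by $\in$, and
$y\in V_\alpha$ iff $\rk y<\alpha$.
\end{itemize}
From now on all arguments inside the type theory assume $\EM$.

\begin{definition}
A class of ordinals below $\eta$ is \emph{cofinal} in $\eta$ if every
$\zeta<\eta$ is less than or equal to one of its members. An ordinal
$\kappa>\omega$ is \emph{inaccessible} if there is no $\nu<\kappa$ for
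which some functional relation maps a subset of $V_\nu$ onto a cofinal
subset of $\kappa$.
\end{definition}

An inaccessible $\kappa$ is a limit ordinal, and $V_\kappa$ satisfies
$\ZF$ with Replacement for all relations. Under $\PC$ it also satisfies
the axiom of choice, because the graph of a choice function can be cut
out by Separation using $\varepsilon$. Whether $\kappa$ is inaccessible
is decided in $V_{\kappa+1}$. Over $\ZFC$ the definition is equivalent to
the usual one.

\begin{lemma}\label{lem:height}
Let $i<m$. Lifting index types identifies $\V^i$ with $V_{\lambda_i}$,
for a limit ordinal $\lambda_i>\omega$ of $\V^m$. The heights increase
with $i$, and $\Repl_i$ holds iff $\lambda_i$ is inaccessible.
\end{lemma}
\begin{proof}
The lifting map $\iota:\V^i\to\V^m$ preserves and reflects $\approx$ and
$\in$, and its range is transitive. The range is closed under subsets,
since $y\subseteq\iota x$ is the lift of $\{z\in x\mid\iota z\in y\}$. So
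$\iota$ commutes with unions and power sets. By $\in$-induction it then
commutes with rank and with $\alpha\mapsto V_\alpha$.

The type $\V^i$ is a legitimate index type in $\V^m$. Hence the lifts of
its ordinals form a set $\lambda_i$, which is a limit ordinal above
$\omega$. The range of $\iota$ is the union of the levels
$V_{\iota\alpha}$, that is, $V_{\lambda_i}$. Since $\lambda_i$ is already
a set of $\V^{i+1}$, we have $\lambda_i<\lambda_{i+1}$.

Suppose $\Repl_i$. A functional relation into $\lambda_i$ from a subset
of $V_\nu$, where $\nu<\lambda_i$, has its image in $\V^i$. That image is
not cofinal, so $\lambda_i$ is inaccessible. Conversely, let $\lambda_i$
be inaccessible. The values of a functional relation on a set of $\V^i$
have ranks bounded below $\lambda_i$, so their set can be separated from
a level of $\V^i$.
\end{proof}

\section{Materializing above a bound}\label{sec:mat}

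The recursion of this section is that of
\cite[Section~3]{carneiro26}, with two changes. It starts from a given
ordinal instead of from $0$. And it is run for each argument separately,
so that it produces a function and not only an image. We give the full
proof.

\begin{definition}
A \emph{ladder system} on $\V$ is a pair of relations $N(\eta,\nu)$ and
$L(\eta,w,\xi)$, each functional in its last argument, such that
$N(\eta,\nu)$ implies $\nu\in\eta$ and $L(\eta,w,\xi)$ implies
$\xi\in\eta$. An ordinal $\eta$ \emph{has a ladder} if there is $\nu$
with $N(\eta,\nu)$ such that the $\xi$ satisfying $L(\eta,w,\xi)$ for
some $w\in V_\nu$ are cofinal in $\eta$.
\end{definition}

Thus $N$ says how large a set of names is needed, and $L$ says which
smaller ordinal a name stands for. An inaccessible never has a ladder.

\begin{lemma}\label{lem:mat}
Fix a ladder system on $\V$. Let $X$ be a type, let $\delta:X\to\V$ be a
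function with ordinal values, and let $\varphi:X\to\V\to\Prop$. Suppose
that for each $x$ there is a unique $y$ with $\varphi\,x\,y$, and that
every ordinal $\eta$ with $\delta x<\eta\le\rk y$ has a ladder. Then
there is a function $f:X\to\V$ such that $\varphi\,x\,(f\,x)$ for all
$x$.
\end{lemma}
\begin{proof}
Work with a variable $x:X$. A \emph{label} is either $\la$ or $\lb\,w$
for a set $w$, and a \emph{path} is a list of labels. Define ``$p$ has
the target $\xi$'', written $T\,p\,\xi$, by recursion on $p$:
\begin{align*}
T\,[\,]\,\xi&:\iff\exists y.\ \varphi\,x\,y\wedge\xi\approx\rk y,\\
T\,(\la::p)\,\xi&:\iff\exists\eta.\ T\,p\,\eta\wedge N(\eta,\xi),\\
T\,(\lb\,w::p)\,\xi&:\iff\exists\eta.\ T\,p\,\eta\wedge L(\eta,w,\xi).
\end{align*}
A path has at most one target, and the target of $l::p$ is an element of
the target of $p$. So all targets are ordinals, and none exceeds the
target of the empty path.

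Let $R\,c\,p$ say that $c$ is $l::p$ for some label $l$ and that $c$ has
a target. By $\in$-induction on the target, every path that has a target
is $R$-accessible. In particular the empty path is accessible. This
conclusion is a proposition, so we may use the existence of $y$ to prove
it.

Define $F$ on accessible paths by recursion on accessibility. In the
following, $w_j$ ranges over the family that presents the set $V_G$, and
$\suc u=u\cup\{u\}$:
\begin{align*}
G&:=\guard{F(\la::p)}{R\,(\la::p)\,p},\\
S&:=\delta x\ \cup\ \textstyle\bigcup_j
\guard{\suc F(\lb\,w_j::p)}{R\,(\lb\,w_j::p)\,p},\\
F\,p&:=\{z\in S\mid\exists\eta.\ T\,p\,\eta\wedge z\in\eta\}.
\end{align*}
Each recursive call receives the proof of $R$ that it needs from its
guard.

We claim that $F\,p\approx\eta$ whenever $p$ has the target $\eta$, and
we argue by $\in$-induction on $\eta$. Since $F\,p$ is $S\cap\eta$, it is
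enough to show $\eta\subseteq S$. This is clear if $\eta\le\delta x$.
Otherwise $\eta$ has a ladder; let $N(\eta,\nu)$. The path $\la::p$ has
the target $\nu<\eta$, so $G\approx\nu$ by the induction hypothesis.
Given $\zeta<\eta$, take $w\in V_\nu$ and $\xi\ge\zeta$ with
$L(\eta,w,\xi)$. Then $w\approx w_j$ for some $j$, and $\lb\,w_j::p$ has
the target $\xi<\eta$. By the induction hypothesis $F$ returns $\xi$
there, so $\zeta\in\suc\xi\subseteq S$. This proves the claim.

Hence $\theta:=F\,[\,]$ is a term in $x$ whose value is the rank of the
$y$ with $\varphi\,x\,y$. As $y\subseteq V_\theta$, we may put
$f\,x:=\{z\in V_\theta\mid\exists y.\ \varphi\,x\,y\wedge z\in y\}$.
\end{proof}

\begin{theorem}\label{thm:dich}
For every ladder system on $\V$, either $\Repl$ holds or the ordinals
without a ladder are unbounded.
\end{theorem}
\begin{proof}
Suppose that every ordinal above $\delta$ has a ladder, and let $\psi$ be
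a functional relation on a set $\tsup\,A\,g$. Let $X$ be the subtype of
those $a:A$ for which $\psi$ has a value at $g\,a$. Lemma~\ref{lem:mat},
with the constant bound $\delta$, gives a function $f:X\to\V$ that
returns these values. The image is $\tsup\,X\,f$.
\end{proof}

\begin{corollary}\label{cor:heights}
Fix a ladder system on $\V^m$ and let $i<m$. Then $\lambda_i$ is
inaccessible or is a limit of ordinals without a ladder. In particular,
if $i\ge1$, the interval $(\lambda_{i-1},\lambda_i]$ contains an ordinal
without a ladder.
\end{corollary}
\begin{proof}
Restrict the system to $\V^i=V_{\lambda_i}$. This does not change which
ordinals below $\lambda_i$ have a ladder. Now apply
Theorem~\ref{thm:dich} and Lemma~\ref{lem:height}.
\end{proof}

\section{Two ladder systems}\label{sec:ladders}

With propositional choice every ordinal that could have a ladder can be
given one.

\begin{lemma}\label{lem:pc}
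Assume $\PC$. There is a ladder system on $\V$ in which an ordinal above
$\omega$ has a ladder iff it is not inaccessible.
\end{lemma}
\begin{proof}
Let $P_\eta$ be the predicate that holds of the pairs
$\langle\nu,g\rangle$ such that $\nu<\eta$ and $g$ is a set-theoretic
function from a subset of $V_\nu$ onto a cofinal subset of $\eta$. If
$\eta>\omega$ is not inaccessible then $P_\eta$ is inhabited, since the
graph of a cofinal relation can be separated from $V_\nu\times\eta$.
Bisimilar ordinals give equivalent predicates, so $\varepsilon$ selects
the same pair for them. Let $N(\eta,\nu)$ say that $\nu$ is the first
component of the selected pair. Let $L(\eta,w,\xi)$ say that its second
component sends $w$ to $\xi$.
\end{proof}

Without choice we use all definitions at once, following the idea of
\cite[Section~5]{carneiro26}. We allow the definitions to be read in a
level above $\eta$. This is what will make the ordinals without a ladder
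regular in $L$.

\begin{definition}
Let $\eta<\beta$ be ordinals. A pair $w=\langle e,p\rangle\in V_\beta$
\emph{names} $\xi<\eta$ over $\beta$ if $e\in\omega$ codes a first-order
formula $\psi(u,v,z)$ and $\xi$ is the unique $u$ with
$V_\beta\models\psi(u,\eta,p)$. The ordinal $\eta$ is \emph{reached} if
there are $\nu<\eta<\beta$ such that the ordinals named over $\beta$ by
elements of $V_\nu$ are cofinal in $\eta$.
\end{definition}

For a reached $\eta$ take the least such $\beta$, and then the least
$\nu$ for this $\beta$. Let $N(\eta,\cdot)$ hold of this $\nu$, and let
$L(\eta,w,\xi)$ say that $w$ names $\xi$ over this $\beta$. At other
$\eta$ let both relations be empty. This is a ladder system, and the
ordinals with a ladder are the reached ones.

\begin{lemma}\label{lem:L}
If $\eta>\omega$ is not reached, then $V_\eta\models\ZF$. If
$\omega<\eta<\eta'$ and neither ordinal is reached, then $\eta$ is
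inaccessible in the constructible universe of $V_{\eta'}$.
\end{lemma}
\begin{proof}
The predecessor of a successor $\eta>\omega$ is named by an element of
$V_\omega$. So an unreached $\eta>\omega$ is a limit, and $V_\eta$
satisfies all the axioms except possibly Replacement.

Let $h$ be a function on $a\in V_\eta$ that is definable over $V_\eta$
from a parameter $q$. Choose $\nu<\eta$ so that $V_\nu$ contains
$\langle e,\langle q,x\rangle\rangle$ for all $e\in\omega$ and $x\in a$.
The levels and the rank function are definable in $V_{\eta+\omega}$. So
for $x\in a$ the ordinal $\rk h(x)$ is named over $\eta+\omega$ by an
element of $V_\nu$. These ordinals are not cofinal in $\eta$, because
$\eta$ is not reached. The image of $h$ is therefore a subset of some
$V_\zeta$ with $\zeta<\eta$, and belongs to $V_\eta$.

For the second statement let $M=V_{\eta'}$, a model of $\ZF$. The level
$V_\eta$ also satisfies $\ZF$, and it computes Hartogs numbers correctly.
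So $\eta$ is an uncountable limit of cardinals in $M$, and hence in
$L^M$. Suppose that its cofinality in $L^M$ is $\gamma<\eta$. Let $g$ be
the least cofinal map $\gamma\to\eta$ in the canonical well-order of
$L^M$. Each $g(\alpha)$ is definable in $M$ from $\eta$ and $\alpha$. So
it is named over $\eta'$ by an element of $V_\nu$, where
$\nu=\max(\gamma,\omega)+2<\eta$. This contradicts the assumption that
$\eta$ is not reached. Thus $\eta$ is a regular uncountable limit
cardinal of $L^M$. It is inaccessible there because $L^M$ satisfies
$\ZFC$ and the generalized continuum hypothesis
\cite[Chapter~13]{jech03}.
\end{proof}

\section{The filtered model}\label{sec:model}

In this section we work in $\ZFC$. Fix nonempty sets $K_0,\dots,K_n$ of
inaccessible cardinals, put $\mu_i=\sup K_i$, and assume
$\mu_i<\min K_{i+1}$ for $i<n$. We interpret the part of $\CIC$ that uses
the universes up to $\Type_n$, in such a way that $\V^i$ has height
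$\mu_i$. On a first reading one may take $K_1,\dots,K_n$ to be
singletons.

\begin{definition}
A \emph{level} is an element $k=(k_0,\dots,k_n)$ of
$K=K_0\times\dots\times K_n$. Levels are ordered coordinatewise, so $K$
is directed. A \emph{filtered set} is a set $A$ with subsets $A_k$, for
$k\in K$, that increase with $k$ and have union $A$. We say that the
elements of $A_k$ \emph{have level $k$}. The filtration is
\emph{constant} if $A_k=A$ for all $k$.
\end{definition}

\paragraph{Contexts, types and terms.}
A context is a filtered set $\Gamma$. The empty context is a point with
the constant filtration. A substitution is a map that preserves every
level. A type over $\Gamma$ is any family of filtered sets $A(\gamma)$,
for $\gamma\in\Gamma$. A term of this type is a section $t$ such that
\[
\gamma\in\Gamma_k\ \Longrightarrow\ t(\gamma)\in A(\gamma)_k
\qquad\text{for all }k.
\]
The extended context $\Gamma.A$ consists of the pairs $(\gamma,a)$ with
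$a\in A(\gamma)$, and a pair has level $k$ when both components do. This
is a category with families. All the constructions below are pointwise in
$\gamma$, so they commute with substitution, and we mostly suppress
$\gamma$.

\paragraph{Products and sums.}
For a filtered set $A$ and a family $B$ over it, put
\[
\Pi(A,B)_k:=\Bigl\{f\in\prod_{a\in A}B(a)\ \Bigm|\
f(a)\in B(a)_l\text{ for all }l\ge k\text{ and }a\in A_l\Bigr\},
\]
and let $\Pi(A,B)$ be the union of these sets. Application preserves
levels. If $t$ is a term over $\Gamma.A$ and $\gamma\in\Gamma_k$, then
$a\mapsto t(\gamma,a)$ has level $k$. As every $\gamma$ has some level,
abstraction is well defined and preserves levels.

A pair, an injection into a sum, or a list has level $k$ when its
components do. Natural numbers have every level. An element of a quotient
has level $k$ when one of its representatives does. The usual
constructors and eliminators of these types preserve levels, by induction
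in the case of numbers and lists.

\paragraph{Propositions.}
Interpret $\Prop$ by $\{\emptyset,\{\emptyset\}\}$ with the constant
filtration, and decode each proposition as itself with the constant
filtration. If all the $B(a)$ have constant filtrations, then $\Pi(A,B)$
is the full product and its filtration is constant. This has two
consequences.

First, a product of propositions has at most one element, and it has one
iff all its factors do. We identify it with the corresponding
proposition. So $\Prop$ is impredicative and proof-irrelevant, and the
connectives and quantifiers have their classical meaning. Second,
$A\to\Prop$ consists of \emph{all} predicates on $A$.

Equality is interpreted by equality of elements, and its eliminator by
the identity map. The eliminator of falsity is the empty function.
Accessibility of $x$ for a relation $R$ means that $x$ lies in the
well-founded part of $R$.

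\paragraph{Trees.}
For a family $B$ over $A$, start from the ordinary set of well-founded
trees $\tsup(a,f)$, where $a\in A$ and $f$ is defined on $B(a)$. Define
their levels by recursion:
\[
\tsup(a,f)\in W_k\ :\iff\ a\in A_k\ \text{ and }\
f(b)\in W_l\text{ for all }l\ge k\text{ and }b\in B(a)_l.
\]
Let $W$ be the union of the $W_k$. Then $\tsup(a,f)$ has level $k$
exactly when $a\in A_k$ and $f\in\Pi(B(a),W)_k$. So the constructor is a
term.

\begin{lemma}\label{lem:rec}
The model has eliminators for accessibility and for $W$-types, into
arbitrary families, and they satisfy the computation rules.
\end{lemma}
\begin{proof}
Let $R$ be a relation on a filtered set $X$, and let $C$ be a family over
its well-founded part. Proofs have every level, so we omit them as
arguments. A step function $e$ takes an accessible $x$ and an element of
the filtered product $\Pi(\{y\mid R\,y\,x\},C)$, and returns an element
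of $C(x)$. Here the set of predecessors carries the filtration induced by
$X$. Suppose that $e$ has level $k$. By recursion on $R$ we define $F(x)$
and simultaneously prove
\begin{equation}\label{eq:level}
F(x)\in C(x)_l\qquad\text{whenever }l\ge k\text{ and }x\in X_l.
\end{equation}
Assume this for the predecessors of $x$. It says precisely that the
restriction $g$ of $F$ to them is an element of level $k$ of the filtered
product. So we may put $F(x):=e(x)(g)$. If $l\ge k$ and $x\in X_l$, then
$e$, $x$ and $g$ all have level $l$, and hence so does $F(x)$.

The recursion equation determines $F$, so $F$ does not depend on $k$. By
\eqref{eq:level} the eliminator preserves levels, and the computation
rule holds by definition.

For a $W$-type we prove \eqref{eq:level} by induction on trees. Let the
step $e$ have level $k$, and let $\tsup(a,f)\in W_l$ with $l\ge k$. Every
tree in $W$ has such a level $l$. If $l'\ge l$ and $b\in B(a)_{l'}$, then
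$f(b)\in W_{l'}$, so $F(f(b))$ has level $l'$ by the induction
hypothesis. Thus $F\circ f$ has level $l$. It follows that
$F(\tsup(a,f)):=e(a)(f)(F\circ f)$ is defined and has level $l$.
\end{proof}

The height of $R$ plays no part in this proof, and neither does the
complexity of its definition.

\paragraph{Universes.}
For $i\le n$ and $\kappa\in K_i$ put
\[
\pi_{i,\kappa}(l):=(l_0,\dots,l_{i-1},\min(l_i,\kappa)).
\]
Call a filtered set $A$ \emph{$(i,\kappa)$-small} if its underlying set
is in $V_\kappa$ and $A_l$ depends only on $\pi_{i,\kappa}(l)$. This
property is preserved when $\kappa$ increases within $K_i$. We code such
an $A$ by its underlying set together with its filtration, viewed as a
function on $K_0\times\dots\times K_i$. Let $U_i$ be the set of all these
codes, for $\kappa\in K_i$. It belongs to $V_{\mu_i+\omega}$. The
elements of level $k$ of $U_i$ are the codes of the $(i,k_i)$-small sets.

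The property of small sets that we need is the following.
\begin{equation}\label{eq:small}
\text{If $A$ is $(i,k_i)$-small, every $a\in A$ has a level $l\ge k$ with
$l_i=k_i$.}
\end{equation}
To see this, take any level $l\ge k$ of $a$ and lower its $i$-th
coordinate to $k_i$. This does not change $\pi_{i,k_i}(l)$.

\begin{lemma}\label{lem:univ}
The $U_i$ interpret the universes $\Type_i$.
\end{lemma}
\begin{proof}
The sets $\Prop$ and $\N$, the finite types and all propositions are
$(0,\kappa)$-small for every $\kappa\in K_0$. Let $i<n$ and
$\kappa'\in K_{i+1}$. The filtration of $U_i$, and that of each set it
codes, depends only on the coordinates up to $i$. The underlying sets lie
in $V_{\kappa'}$, because $\mu_i<\kappa'$. So all these filtered sets are
$(i+1,\kappa')$-small. This gives $\Type_i:\Type_{i+1}$ and the lifting
maps.

Now let $A$ be a term of type $U_i$ over $\Gamma$, and $B$ a term of type
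$U_i$ over $\Gamma.A$. Let $\gamma\in\Gamma_k$ and put $\kappa=k_i$. We
must show that the product, the sum and the $W$-type formed at $\gamma$
are $(i,\kappa)$-small. The set $A(\gamma)$ is $(i,\kappa)$-small. By
\eqref{eq:small}, for every $a\in A(\gamma)$ the pair $(\gamma,a)$ has a
level $l$ with $l_i=\kappa$. Since $B$ preserves levels, \emph{every}
$B(\gamma,a)$ is $(i,\kappa)$-small. As $\kappa$ is inaccessible, the
ordinary product, sum and set of trees of this family belong to
$V_\kappa$, and so do their subsets.

It remains to check the filtrations. Write $\pi$ for $\pi_{i,\kappa}$.
The filtration of the sum clearly depends only on $\pi(l)$. For the
product, having level $l$ is a condition on all $l'\ge l$, and the
condition at $l'$ depends only on $\pi(l')$. The map $\pi$ sends
$\{l'\mid l'\ge l\}$ onto the set of those of its values that are at
least $\pi(l)$. So having level $l$ depends only on $\pi(l)$. For trees
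the same argument works by induction on the tree. Finite sums, lists and
quotients are immediate.
\end{proof}

\paragraph{The sets of the model.}
The type $\V^i$ is the $W$-type of the decoding family over $U_i$. A tree
\emph{denotes} a set, by $|\tsup(A,f)|:=\{\,|f(a)|\mid a\in A\}$. By
induction, two trees are bisimilar iff they denote the same set.
Membership of trees is then membership of their denotations, and lifting
does not change the denotation.

\begin{lemma}\label{lem:denote}
The sets denoted by the trees of level $k$ in $\V^i$ are exactly the
elements of $V_{k_i}$.
\end{lemma}
\begin{proof}
We first show by induction on trees, for all $k$ at once, that a tree of
level $k$ denotes an element of $V_{k_i}$. If $\tsup(A,f)$ has level $k$,
then $A$ is $(i,k_i)$-small. By \eqref{eq:small} each $f(a)$ has a level
$l$ with $l_i=k_i$, so it denotes an element of $V_{k_i}$. Since
$A\in V_{k_i}$ and $k_i$ is inaccessible, the set of these denotations is
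in $V_{k_i}$.

Conversely, for $x\in V_{\mu_i}$ define
$\hat x:=\tsup(x,\,y\mapsto\hat y)$ by $\in$-recursion, giving the index
set $x$ the constant filtration. Then $\hat x$ denotes $x$. By
$\in$-induction it has every level $k$ with $x\in V_{k_i}$.
\end{proof}

\begin{theorem}\label{thm:model}
Filtered sets form a model of $\CIC+\EM+\Ext+\PC$ with universes up to
$\Type_n$. In it, $\V^i$ modulo $\approx$ is $V_{\mu_i}$, and every
predicate on it is available. If $K_j$ is a singleton for all $j<i$, then
the model has choice operators on $\Type_0,\dots,\Type_i$.
\end{theorem}
\begin{proof}
The type formers are given by the constructions above and by
Lemmas~\ref{lem:rec} and~\ref{lem:univ}. Excluded middle and the
extensionality principles hold because propositions are truth values and
functions are set-theoretic functions. All predicates and relations are
present, so $\PC$ follows from the axiom of choice. The description of
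$\V^i$ is Lemma~\ref{lem:denote}.

Suppose that $K_j$ is a singleton for all $j<i$, and let $i'\le i$. If
$A$ is $(i',k_{i'})$-small, then $\pi_{i',k_{i'}}$ takes its largest
value at $k$, so $A=A_k$. Hence any function that picks an element from
each nonempty set coded in $U_{i'}$ preserves levels.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

A derivation mentions only finitely many universes. Each derivation can
therefore be interpreted, within $\ZFC$, in a model of
Section~\ref{sec:model} with $n$ large enough.

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Assume that there are $\omega+n$ inaccessibles. Let $K_0$ consist of the
first $\omega$ of them, and let $K_1,\dots,K_n$ be the singletons of the
next $n$. The model of Theorem~\ref{thm:model} satisfies $\EM$, $\Ext$
and $\PC$, and it has a choice operator on $\Type_0$. In it $\V^0$ is
$V_{\mu_0}$. The function that sends $j\in\omega$ to the $j$-th
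inaccessible is definable over $V_{\mu_0}$ without parameters and is
cofinal in $\mu_0$. So $\Repl_0$ fails. A contradiction in the type
theory with all these assumptions would thus give a contradiction in the
second theory.

For the converse, fix $n$ and reason in $\CIC+\EM+\neg\Repl_0$. Use the
ladder system of reached ordinals on $\V^{n+2}$. By
Lemma~\ref{lem:height}, $\lambda_0$ is not inaccessible. So by
Corollary~\ref{cor:heights} it is a limit of unreached ordinals. The same
corollary gives an unreached $\eta_i\in(\lambda_{i-1},\lambda_i]$ for
each $i$ with $1\le i\le n+1$. By Lemma~\ref{lem:L}, $V_{\eta_{n+1}}$
satisfies $\ZF$. Its constructible universe satisfies $\ZFC$, has
inaccessibles unbounded in $\lambda_0$, and has the further inaccessibles
$\eta_1,\dots,\eta_n$. So it has at least $\omega+n$ of them. A
contradiction in the second theory uses only finitely many axioms, and
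can be relativized to this model for a suitable $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The first statement is Corollary~\ref{cor:heights} for the ladder system
of Lemma~\ref{lem:pc}.

Assume (1), possibly with $\Ext$, and take $m>n$ such that the derivation
uses only universes up to $\Type_m$. Reason in $\ZFC$, and let
$\mu_0<\dots<\mu_m$ be as in (2). Let $K_0$ be the set of inaccessibles
that are at most $\mu_0$. For $i\ge1$ let $K_i$ be the set of
inaccessibles in $(\mu_{i-1},\mu_i]$. Then $\sup K_i=\mu_i$. In the model
of Theorem~\ref{thm:model}, $\V^n$ is $V_{\mu_n}$ and the term
$\lambda_i$ denotes $\mu_i$. Interpreting the derivation shows that
$\sigma(\mu_0,\dots,\mu_{n-1})$ holds in $V_{\mu_n}$.

Assume (2), and reason in $\CIC+\EM+\PC$ about $\V^{m+2}$. By the first
statement, each of $\lambda_0,\dots,\lambda_{m+1}$ is inaccessible or a
limit of inaccessibles. In particular there is an inaccessible
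$\kappa\in(\lambda_m,\lambda_{m+1}]$. The level $V_\kappa$ satisfies
$\ZFC$, and it is correct about the inaccessibility of smaller ordinals.
Relativize the $\ZFC$ proof to $V_\kappa$, and apply it to
$\lambda_0,\dots,\lambda_m$. It shows that
$\sigma(\lambda_0,\dots,\lambda_{n-1})$ holds in $V_{\lambda_n}$, which
is $\V^n$ by Lemma~\ref{lem:height}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Let $\varphi$ be tame with parameter $s$, and put
$\delta x:=\rk x\cup\rk s\cup\omega$. Let $y$ be the value at $x$. If
$\kappa>\delta x$ is inaccessible, then $x,s\in V_\kappa$, and so
$\rk y<\kappa$. Hence no ordinal in $(\delta x,\rk y]$ is inaccessible.
Lemmas~\ref{lem:pc} and~\ref{lem:mat} now give the function.

For the second part use the model from the proof of
Theorem~\ref{thm:indep}. There $K_0$ is the set of all inaccessibles
below $\mu_0$. Suppose that $\varphi$ is given by a function
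$f:\V^0\to\V^0$, and let $k$ be a level of $f$. Take the ordinal $k_0$ as
the parameter $s$. Let $\kappa<\mu_0$ be inaccessible with
$x,s\in V_\kappa$. Then $l:=(\kappa,k_1,\dots,k_n)$ is a level above $k$.
By Lemma~\ref{lem:denote}, $x$ is denoted by a tree of level $l$. The
image of this tree under $f$ also has level $l$, so it denotes an element
of $V_\kappa$. That element is the value of $\varphi$ at $x$. So
$\varphi$ is tame.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{What a choice operator adds.}
If every $K_i$ is a singleton, all filtrations are constant and we are
back in the standard model, which has choice operators on all universes.
The proof of Theorem~\ref{thm:exact} then applies to the type theory with
choice operators, with ``inaccessible'' in place of ``inaccessible or a
limit of inaccessibles''. By Lemma~\ref{lem:height} it applies in the
same form to $\CIC+\EM+\PC$ with all the $\Repl_i$. So these two theories
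prove the same statements about the $\V^n$. Over propositional choice,
the whole set-theoretic content of the choice operator is that the
heights of the universes are regular.

\paragraph{Which operator is needed.}
A choice operator on $\Type_{i+1}$ proves $\Repl_i$, because $\V^i$ lives
in that universe. The lower operators do not suffice. Take $K_j$ to be a
singleton for $j\ne i$, and $K_i$ of order type $\omega$. By
Theorem~\ref{thm:model}, the resulting model has choice operators on
$\Type_0,\dots,\Type_i$, and $\Repl_i$ fails in it.

\paragraph{Replacement without functions.}
Suppose that $\mu_0$ is an inaccessible limit of inaccessibles, and let
$K_0$ be the set of inaccessibles strictly below it. Then $\Repl_0$ holds
in the model. The proof of Theorem~\ref{thm:tame} still shows that only
tame relations are given by functions. So no function sends each set to
the least inaccessible above its rank. In this model Replacement for
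$\V^0$ holds and unique choice for $\V^0$ fails.

\paragraph{Without propositional choice.}
Theorem~\ref{thm:indep} does not need $\PC$, because it finds its
inaccessibles in $L$. Theorem~\ref{thm:exact} does use it, to give a
ladder to an ordinal that has cofinal maps but no distinguished one. We
do not know whether that use can be avoided.

\begin{question}
Does $\CIC+\EM$ prove that $\lambda_0$ is inaccessible or a limit of
inaccessibles?
\end{question}

\paragraph{Without excluded middle.}
The negative results hold a fortiori for the type theory with no axioms:
it proves neither $\Repl_0$ nor the regularity of $\lambda_0$. They give
no upper bound on its strength below that of the classical theory, since
the filtered model satisfies excluded middle and is built from
inaccessibles. Carneiro's question whether it proves the consistency of
$\ZF$ remains open.

\end{document}
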